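\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{example}{\underline{Example}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\rk}{\mathtt{rank}}
\newcommand{\diag}{\mathtt{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{The Exact Number of Energy Beams for Multiuser MISO Wireless Information and Power Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

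\begin{abstract}
A multi-antenna access point that delivers both data and power may have to send dedicated energy beams in addition to its information beams. Xu, Liu and Zhang showed that one such beam suffices to maximize a weighted sum of harvested powers, and that none is needed if the information decoding (ID) receivers cannot cancel it. In this paper, we determine the worst-case number of energy beams needed to attain the entire region of harvested powers. Let there be $M$ antennas, $K_E$ energy harvesting (EH) receivers, and $K_I$ ID receivers with a channel matrix of rank $\rho$ and signal-to-interference-and-noise ratio (SINR) targets $\gamma_i$. Without cancellation (Type I), the number is $n_{\rm I}=(\min\{M,\lfloor\sqrt{\rho^2+K_E}\rfloor\}-K_I)^+$. With cancellation (Type II), it is $\max\{n_{\rm I},\min\{\lceil\Gamma\rceil-1,\lfloor\sqrt{K_E}\rfloor\}\}$, where $\Gamma=\sum_i\gamma_i/(1+\gamma_i)$. First, we prove by semidefinite relaxation that these numbers suffice for arbitrary channels. Next, for every ID channel matrix and all attainable SINR targets, we construct single-antenna EH receivers for which they are necessary. This replaces the best known Type II bound, $\lfloor\sqrt{K_E}\rfloor$, by the exact value, and settles when the bounds of Attiah and Yu are tight. Finally, we obtain the exact worst case when both types coexist, and show that cancellation can be of use if and only if $\Gamma>1$.
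\end{abstract}

\section{Introduction}\label{sec:intro}

Radio signals carry energy as well as data, so one transmitter can charge some devices while it communicates with others. In such simultaneous wireless information and power transfer (SWIPT), a multi-antenna access point (AP) sends one beam to each information decoding (ID) receiver, and may add dedicated beams for the energy harvesting (EH) receivers. Each added beam is another waveform that the AP must generate and that the ID receivers must tolerate or cancel. It is therefore a basic question how many are needed.

A number of earlier works bear on this question. In \cite{ZhangHo}, multi-antenna SWIPT was studied for one ID receiver and one EH receiver. In \cite{XLZ}, Xu, Liu and Zhang considered the multiple-input single-output (MISO) downlink with $K_I$ ID receivers and $K_E$ EH receivers, and maximized a weighted sum of the harvested powers under signal-to-interference-and-noise ratio (SINR) constraints. They distinguished {\it Type I} ID receivers, which treat energy signals as noise, from {\it Type II} ID receivers, which cancel them. Their main result is that, for independently distributed channels, no energy beam is needed with Type I and at most one with Type II. In \cite{WuZhang1}, the Type I statement was extended to arbitrary channels. A weighted sum, however, does not capture individual energy requirements \cite{WuZhang2} or nonlinear harvesters \cite{Boshkovska}. For these, all $K_E$ received powers matter, and rank reduction for semidefinite programs (SDPs) \cite{Pataki,HuangPalomar} leads to a bound of $\lfloor\sqrt{K_E}\rfloor$ energy beams.

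The same problem arises in integrated sensing and communication, with sensing beams in place of energy beams \cite{YaoZhang,AttiahYu}. The strongest general results that we know of are those of Attiah and Yu \cite{AttiahYu}. In our notation, they bound the total number of beams by the {\it sum bound} $K_I+\lfloor\sqrt{K_E}\rfloor$ for Type II and by the {\it hypotenuse bound} $\lfloor\sqrt{K_I^2+K_E}\rfloor$ for Type I, and they establish tightness in some special cases. This leaves open whether either bound is the true answer in general, and how the answer depends on the ID channels and the SINR targets. We resolve both questions.

First, we use semidefinite relaxation (SDR) to prove a new upper bound. Let $\rho$ be the rank of the ID channel matrix and $\Gamma$ the sum of $\gamma_i/(1+\gamma_i)$ over the Type II receivers, where $\gamma_i$ is the SINR target. With $M$ antennas, the number of energy beams need not exceed the largest of $0$ and
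\begin{align*}
&\min\big\{M,\lfloor\sqrt{\rho^2+K_E}\rfloor\big\}-K_I,\\
&\min\big\{\lceil\Gamma\rceil-1,\lfloor\sqrt{K_E}\rfloor\big\}.
\end{align*}
These two terms reflect two uses of an energy beam. It can supply a dimension of the transmit covariance that the information beams cannot cover, or it can carry power that the Type II receivers are able to remove. The same beams can serve both purposes, so the terms combine by a maximum and not by a sum.

Next, we show that the bound is exact for either receiver type. This holds for every ID channel matrix and all attainable SINR targets, the worst case being taken only over the channels and requirements of the EH receivers. In particular, the hypotenuse bound is always tight when there are enough antennas, whereas for $K_I\ge2$ the sum bound is tight only if $K_E<K_I^2$. For the weighted sum problem of \cite{XLZ}, we find that $\Gamma=1$ is the threshold above which an energy beam becomes useful.

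Section \ref{sec:model} describes the model and states the main theorem. Sections \ref{sec:upper} and \ref{sec:lower} establish sufficiency and necessity, respectively. Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

{\it Notations:} Vectors and matrices are set in boldface. We write $\tr(\cdot)$, $\rk(\cdot)$ and $(\cdot)^H$ for trace, rank and conjugate transpose, $\|\cdot\|$ for the Euclidean norm, and $\diag(\cdot)$ for a block diagonal matrix. The symbols $\succeq$ and $\succ$ denote the semidefinite and definite orders, and $x^+=\max\{x,0\}$. Dimensions of spaces of Hermitian matrices are taken over $\mathbb R$.

\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{XLZ}, without any assumption on the channel distribution. An AP with $M$ antennas serves $K_I\ge1$ ID receivers and $K_E\ge1$ EH receivers, each with one antenna. Their channels are $\mv h_i\in\mathbb C^{1\times M}$ and $\mv g_j\in\mathbb C^{1\times M}$, respectively. Let $\mv H$ be the matrix with rows $\mv h_i$, let $\rho=\rk(\mv H)$, and let $\mv H_{\cA}$ consist of the rows indexed by a set $\cA$. The ID receivers are partitioned into a set $\cK_1$ of Type I and a set $\cK_2$ of Type II, either of which may be empty.

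The AP transmits
\begin{align*}
\mv x=\sum_{i=1}^{K_I}\mv w_is_i^{\rm ID}+\sum_{l=1}^{n}\mv v_ls_l^{\rm EH},
\end{align*}
where the signals are independent, with zero mean and unit power. Put $\mv W=[\mv w_1,\ldots,\mv w_{K_I}]$ and $\mv V=[\mv v_1,\ldots,\mv v_n]$. We call $(\mv W,\mv V)$ a {\it design} with $n\ge0$ energy beams. Its covariance is $\mv R=\mv W\mv W^H+\mv V\mv V^H$, and its transmit power is $\tr(\mv R)$. With the harvesting efficiency absorbed into $\mv g_j$, EH receiver $j$ obtains the power
\begin{align*}
Q_j=\tr(\mv G_j\mv R),\qquad \mv G_j=\mv g_j^H\mv g_j.
\end{align*}

ID receiver $i$ has noise power $\sigma_i^2>0$ and SINR target $\gamma_i>0$. Define its {\it load} $e_i$ and the total Type II load $\Gamma$ by
\begin{align*}
e_i=\frac{\gamma_i}{1+\gamma_i},\qquad \Gamma=\sum_{i\in\cK_2}e_i .
\end{align*}
The SINR constraints can then be written as
\begin{align}
|\mv h_i\mv w_i|^2&\ge e_i\big(\|\mv h_i\mv W\|^2+\|\mv h_i\mv V\|^2+\sigma_i^2\big),\ i\in\cK_1,\label{eq:sinr1}\\
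|\mv h_i\mv w_i|^2&\ge e_i\big(\|\mv h_i\mv W\|^2+\sigma_i^2\big),\ i\in\cK_2.\label{eq:sinr2}
\end{align}
A design that satisfies them is {\it admissible}. Given energy requirements $E_j>0$, we consider
\begin{align*}
\mathtt{(P0)}:\ \mathop{\mathtt{min}}_{n,\mv W,\mv V}\ &\tr(\mv R)\\
\mathtt{s.t.}\ \ &(\ref{eq:sinr1}),\ (\ref{eq:sinr2}),\ Q_j\ge E_j,\ j=1,\ldots,K_E.
\end{align*}
The problems of \cite{XLZ} maximize $\tr(\mv G\mv R)$ over admissible designs with $\tr(\mv R)\le P$, where $\mv G\ne\mv0$ is a nonnegative combination of the $\mv G_j$'s. As in that paper, we call them $\mathtt{(P1)}$ when all ID receivers are of Type I and $\mathtt{(P2)}$ when all are of Type II.

Throughout, we assume only that the SINR targets are attainable, i.e., that an admissible design exists at some power. Deleting its energy beams leaves it admissible, so this does not depend on the types. Attainability implies the following known condition on the loads (cf. \cite{VAT,HungerJoham}).

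\begin{lemma}\label{lem:load}
Let $\cA$ be a nonempty set of ID receivers. If $\mv h_i\mv W\ne\mv0$ for all $i\in\cA$, then
\begin{align}
\sum_{i\in\cA}\frac{|\mv h_i\mv w_i|^2}{\|\mv h_i\mv W\|^2}\le\rk(\mv H_{\cA}\mv W).\label{eq:load}
\end{align}
Consequently, $\sum_{i\in\cA}e_i<\rk(\mv H_{\cA})$.
\end{lemma}
\begin{IEEEproof}
Let $\mv\Pi$ be the orthogonal projector onto the range of $(\mv H_{\cA}\mv W)^H$. For $i\in\cA$ we have $\mv h_i\mv W=\mv h_i\mv W\mv\Pi$, so $|\mv h_i\mv w_i|^2\le\|\mv h_i\mv W\|^2\mv\Pi_{ii}$ by the Cauchy--Schwarz inequality. Summing gives (\ref{eq:load}). For an admissible design, the $i$th term of (\ref{eq:load}) exceeds $e_i$.
\end{IEEEproof}

To state the main result, define
\begin{align}
N_0&=\min\big\{M,\lfloor\sqrt{\rho^2+K_E}\rfloor\big\},\nonumber\\
s_0&=\min\big\{\lceil\Gamma\rceil-1,\lfloor\sqrt{K_E}\rfloor\big\},\nonumber\\
n_0&=\max\{0,\ N_0-K_I,\ s_0\}.\label{eq:n0}
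\end{align}

\begin{theorem}\label{thm:main}
Fix $K_E$, the matrix $\mv H$, the noise powers, and attainable SINR targets.
\begin{enumerate}
\item Let the receiver types be arbitrary, and let $\mv G_1,\ldots,\mv G_{K_E}$ be any Hermitian matrices. For every admissible design, there is an admissible design with at most $n_0$ energy beams that has the same values $\tr(\mv G_j\mv R)$ and no larger transmit power. Its covariance can be taken to have rank at most $N_0$.
\item Let the ID receivers be all of Type I or all of Type II. There exist channels $\mv g_j$ and requirements $E_j>0$ such that $\mathtt{(P0)}$ is feasible and each of its optimal solutions has at least $n_0$ energy beams. This remains true under all sufficiently small perturbations of the $\mv h_i$'s and $\mv g_j$'s.
\end{enumerate}
\end{theorem}

The first part preserves every $Q_j$. It therefore applies not only to $\mathtt{(P0)}$, but to any objective or constraints expressed through $Q_1,\ldots,Q_{K_E}$, convex or not.

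\section{Sufficient Number of Energy Beams via Semidefinite Relaxation}\label{sec:upper}

In this section, we prove the first part of Theorem \ref{thm:main}. We study how a given covariance is best divided into beams, and then how the covariance should be chosen.

A {\it relaxed design} is a tuple of matrices $\mv S_1,\ldots,\mv S_{K_I},\mv S_E\succeq\mv0$ such that, with $\mv T=\sum_{i=1}^{K_I}\mv S_i$ and covariance $\mv R=\mv T+\mv S_E$,
\begin{align}
\mv h_i\mv S_i\mv h_i^H&\ge e_i(\mv h_i\mv R\mv h_i^H+\sigma_i^2),\quad i\in\cK_1,\label{eq:sdr1}\\
\mv h_i\mv S_i\mv h_i^H&\ge e_i(\mv h_i\mv T\mv h_i^H+\sigma_i^2),\quad i\in\cK_2.\label{eq:sdr2}
\end{align}
An admissible design gives a relaxed one through $\mv S_i=\mv w_i\mv w_i^H$ and $\mv S_E=\mv V\mv V^H$. Conversely, following \cite{LiuEldar}, set
\begin{align}
\mv w_i=\frac{\mv S_i\mv h_i^H}{(\mv h_i\mv S_i\mv h_i^H)^{1/2}},\qquad \mv C_i=\mv S_i-\mv w_i\mv w_i^H.\label{eq:extract}
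\end{align}
Then $\mv C_i\mv h_i^H=\mv0$, and $\mv C_i\succeq\mv0$ by the Cauchy--Schwarz inequality. Any $\mv V$ with
\begin{align}
\mv V\mv V^H=\mv S_E+\sum_i\mv C_i\label{eq:V}
\end{align}
completes an admissible design with covariance $\mv R$. Admissible and relaxed designs thus have the same set $\cR$ of covariances. This set is convex, and $\{\mv R\in\cR:\tr(\mv R)\le P\}$ is compact. In particular, $\mathtt{(P0)}$ has an optimal solution whenever it is feasible.

First, we show that only the rank of $\mv H\mv V$ and the rank of the covariance matter.

\begin{proposition}\label{prop:rotate}
Let $(\mv W,\mv V)$ be an admissible design with covariance $\mv R$, and let $\mv R'\succeq\mv0$ satisfy $\mv H\mv R'\mv H^H=\mv H\mv R\mv H^H$. Then $\mv R'$ is the covariance of an admissible design with
\begin{align*}
n=\max\{\rk(\mv H\mv V),\ \rk(\mv R')-K_I\}
\end{align*}
energy beams.
\end{proposition}
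\begin{IEEEproof}
See Appendix \ref{app:rotate}.
\end{IEEEproof}

Next, we bound the rank of $\mv H\mv V$ by the Type II load. This is the key step. It holds for every covariance, and does not involve the EH receivers.

\begin{proposition}\label{prop:visible}
Every $\mv R\in\cR$ is the covariance of an admissible design with $\rk(\mv H\mv V)\le(\lceil\Gamma\rceil-1)^+$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:visible}.
\end{IEEEproof}

Finally, we choose the covariance. Let $q_j$ be the value of $\tr(\mv G_j\mv R)$ for a given admissible design. Let $\cF$ be the set of matrices of least trace in $\{\mv R\in\cR:\tr(\mv G_j\mv R)=q_j,\forall j\}$. It is nonempty, compact and convex, so it has an extreme point.

\begin{proposition}\label{prop:extreme}
Let $\mv R$ be an extreme point of $\cF$. Then $\rk(\mv R)\le N_0$, and every admissible design with covariance $\mv R$ has $\rk(\mv V)\le\lfloor\sqrt{K_E}\rfloor$.
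\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:extreme}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 1]
Take an extreme point $\mv R$ of $\cF$, and a design for it from Proposition \ref{prop:visible}. By that proposition and Proposition \ref{prop:extreme}, $\rk(\mv H\mv V)\le s_0^+$ and $\rk(\mv R)\le N_0$. Now apply Proposition \ref{prop:rotate} with $\mv R'=\mv R$.
\end{IEEEproof}

The proof is constructive. Table \ref{tab:alg} lists its steps, assuming that the SDPs are solved exactly.

\begin{table}[t]
\caption{Solving $\mathtt{(P0)}$ with at Most $n_0$ Energy Beams}\label{tab:alg}
\hrule\vspace{0.15cm}
\begin{itemize}
\item[a)] Solve $\mathtt{(P0)}$ over relaxed designs, and record $q_j=Q_j$.
\item[b)] Minimize the $M^2$ real coordinates of $\mv R$ lexicographically over $\cF$. The result is an extreme point.
\item[c)] Over relaxed designs with this covariance, maximize $\tr(\mv T)$. Among the maximizers, maximize $\sum_i\mv h_i\mv S_i\mv h_i^H$.
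\item[d)] Form $(\mv W,\mv V)$ by (\ref{eq:extract}) and (\ref{eq:V}).
\item[e)] Output the design (\ref{eq:rotate}) with $\mv R'=\mv R$.
\end{itemize}
\vspace{0.1cm}\hrule
\end{table}

\begin{remark}
Several ingredients come from earlier work. That the attainable SINRs depend on $\mv R$ only through $\mv H\mv R\mv H^H$ was observed in \cite{LiuHuangLiu}; Proposition \ref{prop:rotate} adds a count of the beams. Moving an energy covariance into an information covariance was used for Type I in \cite{WuZhang1}. Proposition \ref{prop:extreme} is a dimension count in the manner of \cite{Pataki,HuangPalomar}. Its second assertion is essentially the sum bound of \cite{AttiahYu}, and its first is a form of the hypotenuse bound that holds for all receiver types. The improvement comes from Proposition \ref{prop:visible}, together with the maximum in Proposition \ref{prop:rotate}.
\end{remark}

\section{Necessary Number of Energy Beams}\label{sec:lower}

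We now show that neither term in (\ref{eq:n0}) can be lowered. Each has its own construction, and both constructions use only single-antenna EH receivers.

\subsection{Beams Forced by the Rank of the Covariance}

With suitable EH receivers, the optimal covariance is unique and has the largest rank allowed by Proposition \ref{prop:extreme}.

\begin{proposition}\label{prop:rank}
Let the receiver types be arbitrary, let $\rho<N\le M$, and let $K_E\ge N^2-\rho^2$. There exist $\mv g_j$'s and $E_j$'s for which $\mathtt{(P0)}$ is feasible and all optimal solutions have the same covariance, of rank $N$. Each of them therefore has at least $N-K_I$ energy beams.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

\subsection{Beams Forced by the Type II Load}

A generic subspace of dimension less than $\Gamma$ cannot accommodate the information beams, even in the absence of noise.

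\begin{lemma}\label{lem:subspace}
Let $1\le s<\Gamma$, and let $\mv U\in\mathbb C^{M\times s}$ have orthonormal columns and satisfy
\begin{align}
\rk(\mv H_{\cB}\mv U)=\min\{s,\rk(\mv H_{\cB})\}\label{eq:generic}
\end{align}
for all nonempty $\cB\subseteq\cK_2$. If the columns of $\mv W$ lie in the range of $\mv U$ and
\begin{align}
|\mv h_i\mv w_i|^2\ge e_i\|\mv h_i\mv W\|^2,\quad\forall i\in\cK_2,\label{eq:hom}
\end{align}
then $\mv W=\mv0$.
\end{lemma}
\begin{IEEEproof}
Suppose that $m=\rk(\mv W)\ge1$. Let $\cB$ be the set of $i\in\cK_2$ with $\mv h_i\mv W=\mv0$. By (\ref{eq:load}) and (\ref{eq:hom}), the loads in $\cK_2\setminus\cB$ sum to at most $m$. If $\cB$ is nonempty, $\mv H_{\cB}$ vanishes on an $m$-dimensional subspace of the range of $\mv U$, so $\rk(\mv H_{\cB}\mv U)\le s-m<s$. Then (\ref{eq:generic}) gives $\rk(\mv H_{\cB})\le s-m$. By Lemma \ref{lem:load}, the loads in $\cB$ sum to at most $s-m$, which is also true if $\cB$ is empty. Hence $\Gamma\le s$, a contradiction.
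\end{IEEEproof}

If the EH receivers demand high power in all directions of such a subspace, energy beams must deliver it.

\begin{proposition}\label{prop:load}
Let $s$ be an integer with $1\le s<\Gamma$ and $s^2\le K_E$. There exist $\mv g_j$'s and $E_j$'s such that, once the targets of the Type I receivers (if any) are made small enough, $\mathtt{(P0)}$ is feasible and each of its optimal solutions has at least $s$ energy beams.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:load}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 2]
If $n_0=0$, take $\mv g_j=\mv h_1$ and small $E_j$'s. If $n_0=N_0-K_I>0$, then $N_0>\rho$, and Proposition \ref{prop:rank} applies with $N=N_0$. Otherwise $n_0=s_0\ge1$, all ID receivers are of Type II, and Proposition \ref{prop:load} applies with $s=s_0$.

Now take a sequence of channels converging to those just chosen. Multiplying an optimal design by any factor greater than one makes all constraints of $\mathtt{(P0)}$ strict. Hence the perturbed problems are eventually feasible, and the limit superior of their optimal values is at most the unperturbed value. Suppose that infinitely many of them have an optimal solution with fewer than $n_0$ energy beams. These solutions are bounded, and a subsequence with a fixed number of beams converges to an optimal solution of the unperturbed problem. This is a contradiction.
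\end{IEEEproof}

Every nonempty open set of channels has positive probability under independent Rayleigh fading. Thus the independence assumption of \cite{XLZ} does not reduce the number of beams that must be provided for.

\subsection{Comparison of Type I and Type II ID Receivers}

Taking the worst case over the ID receivers as well gives a formula in the system dimensions alone. It holds for any mixture of types.

\begin{corollary}\label{cor:worst}
Let $K_2=|\cK_2|$. The least $n$ such that every feasible instance of $\mathtt{(P0)}$ with parameters $M,K_I,K_2,K_E$ has an optimal solution with at most $n$ energy beams is
\begin{align*}
\max\Big\{0,\ &\min\big\{M,\lfloor\textstyle\sqrt{K_I^2+K_E}\rfloor\big\}-K_I,\\
&\min\big\{K_2-1,\ M-1,\ \lfloor\sqrt{K_E}\rfloor\big\}\Big\}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:worst}.
\end{IEEEproof}

Suppose that $M$ is large. For Type I, the total number of beams is then exactly the hypotenuse bound of \cite{AttiahYu}. For Type II, the number of energy beams has three regimes:
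\begin{align*}
\begin{cases}
\lfloor\sqrt{K_E}\rfloor, & K_E<K_I^2,\\
K_I-1, & K_I^2\le K_E<3K_I^2,\\
\lfloor\sqrt{K_I^2+K_E}\rfloor-K_I, & K_E\ge3K_I^2.
\end{cases}
\end{align*}
In the first regime the sum bound is tight. In the second, further EH receivers cost no further beams. In the third, the hypotenuse bound holds even with cancellation. If $K_I\ge2$, the sum bound is not attained in the last two regimes, since $q=\lfloor\sqrt{K_E}\rfloor$ then satisfies $q\ge K_I$ and $K_I^2+K_E\le K_I^2+q^2+2q<(K_I+q)^2$. As the $\mv G_j$'s in the first part of Theorem \ref{thm:main} are arbitrary, the improved upper bound also applies to sensing metrics that depend on $K_E$ real linear functions of $\mv R$.

We finally return to the weighted sum problems of \cite{XLZ}, with optimal values $v_1(P)$ for $\mathtt{(P1)}$ and $v_2(P)$ for $\mathtt{(P2)}$.

\begin{corollary}\label{cor:threshold}
Let $\Gamma=\sum_{i=1}^{K_I}e_i$.
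\begin{enumerate}
\item If $\Gamma\le1$, then Type I and Type II receivers have the same set $\cR$. Whenever the problems are feasible, $v_1(P)=v_2(P)$, and this value is attained with no energy beam.
\item Let $\Gamma>1$. Suppose that the largest eigenvalue $\xi$ of $\mv G$ is simple, and that its unit eigenvector $\mv u$ satisfies $\mv h_i\mv u\ne0$ for all $i$. Then
\begin{align*}
\limsup_{P\to\infty}\frac{v_1(P)}{P}<\xi=\lim_{P\to\infty}\frac{v_2(P)}{P},
\end{align*}
and for all large $P$ every optimal solution of $\mathtt{(P2)}$ uses an energy beam.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:threshold}.
\end{IEEEproof}

It was shown in \cite{XLZ} that $\mathtt{(P2)}$ needs no energy beam when $K_I=1$, a case in which $\Gamma<1$ always holds. For two ID receivers the condition $\Gamma\le1$ reads $\gamma_1\gamma_2\le1$, and for a common target $\gamma$ it reads $(K_I-1)\gamma\le1$.

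\section{Numerical Examples}\label{sec:examples}

Table \ref{tab:values} evaluates (\ref{eq:n0}) for four ID receivers with linearly independent channels and a common target $\gamma$. The entries are exact worst-case values, not simulation results. With $47$ EH receivers, for instance, Type II needs three energy beams, where the previous bound was six.

\begin{table}[t]
\centering
\caption{Number of Energy Beams for $K_I=\rho=4$ and $M\ge10$}\label{tab:values}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|ccccccccc}
\hline
$K_E$ & 1&4&9&16&20&33&47&48&100\\
\hline
Type I, any $\gamma$ & 0&0&1&1&2&3&3&4&6\\
Type II, $\gamma=0$ dB & 1&1&1&1&2&3&3&4&6\\
Type II, $\gamma=10$ dB & 1&2&3&3&3&3&3&4&6\\
\hline
Type II bound of \cite{AttiahYu} & 1&2&3&4&4&5&6&6&10\\
\hline
\end{tabular}
\end{table}

\begin{example}
Take two Type II receivers with $M=2$, $\mv H=\mv I$, $\sigma_i^2=1$ and $\gamma_i=4$, and one EH receiver with $\mv g_1=[1,1]/\sqrt2$. For $P\ge8$, the design $\mv W=2\mv I$, $\mv v_1=\sqrt{P-8}\,\mv g_1^H$ is admissible and gives $Q_1=P-4$. Consider instead an admissible design of power at most $P$ with no energy beam. Let $a$ and $b$ be the Euclidean norms of the diagonal and off-diagonal parts of $\mv W$. The SINR constraints give $a\ge2b$, so
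\begin{align*}
Q_1\le(a+b)^2/2\le0.9(a^2+b^2)\le0.9P.
\end{align*}
An energy beam is therefore necessary to maximize $Q_1$ when $P>40$.\footnote{The introduction of \cite{AttiahYu} remarks, for radar metrics with one quadratic term, that the sum bound is loose by one beam also when there are several users. The example shows that this does not hold in the present model, in agreement with the simulations in \cite{XLZ}.}
\end{example}

\begin{example}\label{ex:mixed}
The second part of Theorem \ref{thm:main} cannot be extended to every system of mixed types. Let $M=2$ and $\sigma_i^2=1$. On each of the channels $[1,0]$ and $[0,1]$, place a Type II receiver with load $0.6$ and a Type I receiver with load $0.39$. Then $\Gamma=1.2$ and $n_0=1$. Yet every $\mv R\in\cR$ is attained with no energy beam, as shown in Appendix \ref{app:mixed}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

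We have determined the worst-case number of energy beams in a multiuser MISO SWIPT system. For either type of ID receiver, the ID channels enter only through their rank, and the SINR targets only through the total load of the receivers that cancel energy signals. For mixed types, the same expression is an upper bound and gives the exact worst case over all channels and targets. The exact number for each individual mixed system can be smaller, and is not determined here.

\appendix

\subsection{Proof of Proposition \ref{prop:rotate}}\label{app:rotate}

By the choice of $n$, there are $\mv B\in\mathbb C^{K_I\times n}$ and $\mv L\in\mathbb C^{M\times(K_I+n)}$ with $\mv B\mv B^H=\mv H\mv V\mv V^H\mv H^H$ and $\mv L\mv L^H=\mv R'$. The matrices $\mv H\mv L$ and $[\mv H\mv W,\mv B]$ have the same size, and
\begin{align*}
(\mv H\mv L)(\mv H\mv L)^H=\mv H\mv R\mv H^H=[\mv H\mv W,\mv B][\mv H\mv W,\mv B]^H.
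\end{align*}
Their rows thus have the same Gram matrix, so $\mv H\mv L\mv\Omega=[\mv H\mv W,\mv B]$ for some unitary $\mv\Omega$. Define
\begin{align}
[\mv W',\mv V']=\mv L\mv\Omega,\label{eq:rotate}
\end{align}
where $\mv W'$ has $K_I$ columns. This design has covariance $\mv R'$ and $n$ energy beams. It is admissible because $\mv H\mv W'=\mv H\mv W$ and $\|\mv h_i\mv V'\|=\|\mv h_i\mv V\|$ for all $i$.

\subsection{Proof of Proposition \ref{prop:visible}}\label{app:visible}

We begin with a lemma showing that $\Gamma$ or more dimensions always leave room for additional information power.

\begin{lemma}\label{lem:room}
Let $\cK_2$ be nonempty, let $r\ge\Gamma$ be an integer, and let $\mv a_i\in\mathbb C^{1\times r}$, $i\in\cK_2$. There are $r\times r$ matrices $\mv X_i\succeq\mv0$, $i\in\cK_2$, whose sum $\mv X$ has trace one, such that
\begin{align*}
\phi_i:=\mv a_i\mv X_i\mv a_i^H/e_i-\mv a_i\mv X\mv a_i^H\ge0,\quad\forall i\in\cK_2.
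\end{align*}
\end{lemma}
\begin{IEEEproof}
As $(\mv X_i)$ ranges over positive semidefinite tuples with $\tr(\mv X)=1$, the vectors $(\phi_i)$ form a compact convex set. Suppose that it misses the nonnegative orthant. Strict separation gives $\lambda_i\ge0$ such that $\sum_i\lambda_i\phi_i<0$ for every tuple. Put $\mv A=\sum_{k\in\cK_2}\lambda_k\mv a_k^H\mv a_k$. Testing the tuples whose only nonzero member is $\mv X_i=\mv x\mv x^H$, $\|\mv x\|=1$, gives
\begin{align*}
\mv A\succ(\lambda_i/e_i)\,\mv a_i^H\mv a_i,\quad\forall i\in\cK_2.
\end{align*}
Hence $\mv A\succ\mv0$ and $\lambda_i\mv a_i\mv A^{-1}\mv a_i^H<e_i$. Summing over $i$ yields $r=\tr(\mv A^{-1}\mv A)<\Gamma$, a contradiction.
\end{IEEEproof}

The relaxed designs with covariance $\mv R$ form a nonempty compact set. Among those that maximize $\tr(\mv T)$, choose one that maximizes $\sum_i\mv h_i\mv S_i\mv h_i^H$. Let $r=\rk(\mv S_E)$.

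First, we show that $r\le(\lceil\Gamma\rceil-1)^+$. If $\cK_2$ is empty, moving $\mv S_E$ into $\mv S_1$ preserves (\ref{eq:sdr1}), so maximality of $\tr(\mv T)$ gives $r=0$. Otherwise, suppose that $r\ge\Gamma$. Let the columns of $\mv U$ be an orthonormal basis of the range of $\mv S_E$, and apply Lemma \ref{lem:room} with $\mv a_i=\mv h_i\mv U$. Add $\epsilon\mv U\mv X_i\mv U^H$ to $\mv S_i$ for each $i\in\cK_2$, and subtract $\epsilon\mv U\mv X\mv U^H$ from $\mv S_E$. For small $\epsilon>0$ all matrices remain positive semidefinite. The covariance and both sides of (\ref{eq:sdr1}) are unchanged, while the slack in (\ref{eq:sdr2}) grows by $\epsilon e_i\phi_i\ge0$. But $\tr(\mv T)$ grows by $\epsilon$, a contradiction. Thus $r<\Gamma$, i.e., $r\le\lceil\Gamma\rceil-1$.

Second, we show that the matrices $\mv C_i$ in (\ref{eq:extract}) satisfy $\mv H\mv C_i=\mv0$. For $k\ne i$, move $\mv C_i$ from $\mv S_i$ to $\mv S_k$. This leaves $\mv T$, $\mv R$ and $\mv h_i\mv S_i\mv h_i^H$ unchanged, and raises $\mv h_k\mv S_k\mv h_k^H$ by $\mv h_k\mv C_i\mv h_k^H\ge0$. The result is again a relaxed design, so the second maximization forces $\mv h_k\mv C_i\mv h_k^H=0$. This also holds for $k=i$. Since $\mv C_i\succeq\mv0$, we get $\mv H\mv C_i=\mv0$.

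The design given by (\ref{eq:extract}) and (\ref{eq:V}) therefore has $\mv H\mv V\mv V^H\mv H^H=\mv H\mv S_E\mv H^H$, and so $\rk(\mv H\mv V)\le r$.

\subsection{Proof of Proposition \ref{prop:extreme}}\label{app:extreme}

Both assertions rest on the following observation.
\begin{itemize}
\item[$(*)$] If $\mv D$ is Hermitian, $\tr(\mv G_j\mv D)=0$ for all $j$, and $\mv R\pm\epsilon\mv D\in\cR$ for some $\epsilon>0$, then $\mv D=\mv0$.
\end{itemize}
Indeed, minimality of the trace gives $\tr(\mv D)=0$. Hence $\mv R\pm\epsilon\mv D\in\cF$, and $\mv R$ is extreme.

First, write $\mv R=\mv L\mv L^H$, where $\mv L$ has $N=\rk(\mv R)\le M$ columns. The $N\times N$ Hermitian matrices $\mv\Delta$ with $\mv H\mv L\mv\Delta\mv L^H\mv H^H=\mv0$ form a space of dimension
\begin{align*}
N^2-\rk(\mv H\mv L)^2\ge N^2-\rho^2.
\end{align*}
If $N^2-\rho^2>K_E$, it contains some $\mv\Delta\ne\mv0$ for which $\mv D=\mv L\mv\Delta\mv L^H\ne\mv0$ satisfies $\tr(\mv G_j\mv D)=0$ for all $j$. For small $\epsilon$, the matrices $\mv R\pm\epsilon\mv D$ are positive semidefinite, and they belong to $\cR$ by Proposition \ref{prop:rotate}. This contradicts $(*)$. Hence $N\le N_0$.

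Second, let $(\mv W,\mv V)$ be admissible with covariance $\mv R$. By refactoring $\mv V\mv V^H$, we may assume that $\mv V$ has $r=\rk(\mv V)$ columns. For $\mv\delta\in\mathbb R^{K_I}$ and an $r\times r$ Hermitian $\mv\Delta$, put
\begin{align*}
\mv D_0=\sum_i\delta_i\mv w_i\mv w_i^H,\qquad \mv D=\mv D_0+\mv V\mv\Delta\mv V^H.
\end{align*}
Consider the $K_E+K_I$ real homogeneous equations
\begin{align}
\tr(\mv G_j\mv D)&=0,\quad j=1,\ldots,K_E,\nonumber\\
\delta_i|\mv h_i\mv w_i|^2&=e_i\mv h_i\mv D\mv h_i^H,\quad i\in\cK_1,\label{eq:p1}\\
\delta_i|\mv h_i\mv w_i|^2&=e_i\mv h_i\mv D_0\mv h_i^H,\quad i\in\cK_2.\label{eq:p2}
\end{align}
If $r^2>K_E$, they have a nonzero solution $(\mv\delta,\mv\Delta)$. For small $\epsilon$, the matrices $\mv S_i=(1\pm\epsilon\delta_i)\mv w_i\mv w_i^H$ and $\mv S_E=\mv V(\mv I\pm\epsilon\mv\Delta)\mv V^H$ form relaxed designs, since the slacks in (\ref{eq:sdr1}) and (\ref{eq:sdr2}) do not depend on $\epsilon$. By $(*)$, $\mv D=\mv0$. Then (\ref{eq:p1}) gives $\delta_i=0$ on $\cK_1$. If $\mv\delta\ne\mv0$, the largest $|\delta_i|$ thus occurs at some $i\in\cK_2$, and (\ref{eq:p2}) gives
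\begin{align*}
|\delta_i|\,|\mv h_i\mv w_i|^2\le|\delta_i|\,e_i\|\mv h_i\mv W\|^2.
\end{align*}
This contradicts (\ref{eq:sinr2}), as $\sigma_i^2>0$. Therefore $\mv\delta=\mv0$, so $\mv V\mv\Delta\mv V^H=\mv0$ and $\mv\Delta=\mv0$, although the solution was nonzero. Hence $r^2\le K_E$.

\subsection{Proof of Proposition \ref{prop:rank}}\label{app:rank}

We may take $K_E=N^2-\rho^2$, since further EH receivers can be copies of the first. After a unitary change of coordinates, $\mv h_i=[\bar{\mv h}_i,\mv0]$, where the $\bar{\mv h}_i$'s span $\mathbb C^{1\times\rho}$. We partition $M\times M$ matrices into blocks of sizes $\rho$, $N-\rho$ and $M-N$.

First, we construct the EH channels. Let $\cD$ be the space of $N\times N$ Hermitian matrices whose leading $\rho\times\rho$ block is zero; its dimension is $K_E$. The functionals $\mv\Delta\mapsto\mv f\mv\Delta\mv f^H$, $\mv f\in\mathbb C^{1\times N}$, vanish simultaneously only at $\mv0$, so they span the dual of $\cD$. Choosing a basis among them gives nonzero $\mv f_1,\ldots,\mv f_{K_E}$ such that
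\begin{align}
\mv\Delta\in\cD,\ \ \mv f_j\mv\Delta\mv f_j^H=0\ \forall j\quad\Longrightarrow\quad\mv\Delta=\mv0.\label{eq:inj}
\end{align}
Write $\mv f_j=[\mv a_j,\mv b_j]$ with $\mv a_j\in\mathbb C^{1\times\rho}$. Applying (\ref{eq:inj}) to $\diag(\mv0,\mv x\mv x^H)$ shows that $\mv B=\sum_j\mv b_j^H\mv b_j\succ\mv0$. For $\epsilon>0$, put
\begin{align*}
\mv X=-\mv B^{-1}\sum_j\mv b_j^H\mv a_j,\qquad
\mv A=\begin{bmatrix}\epsilon\mv I&\mv0\\ \epsilon\mv X&\mv B^{-1/2}\end{bmatrix}.
\end{align*}
The map $\mv\Delta\mapsto\mv A\mv\Delta\mv A^H$ is injective and sends $\cD$ into $\cD$. Thus (\ref{eq:inj}) also holds for the vectors $\mv f_j\mv A=[\epsilon(\mv a_j+\mv b_j\mv X),\mv b_j\mv B^{-1/2}]$. Set $\mv g_j=[\mv f_j\mv A,\mv0]\in\mathbb C^{1\times M}$. Since $\sum_j\mv b_j^H(\mv a_j+\mv b_j\mv X)=\mv0$, we have
\begin{align*}
\sum_j\mv g_j^H\mv g_j=\diag(\epsilon^2\mv C,\mv I,\mv0)
\end{align*}
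for some $\mv C$ independent of $\epsilon$. Fix $\epsilon$ so small that $\mv Z=\mv I-\epsilon^2\mv C\succ\mv0$. Every design then satisfies
\begin{align}
\tr(\mv R)=\sum_jQ_j+\tr(\mv Z\mv R_{11})+\tr(\mv R_{33}).\label{eq:budget}
\end{align}

Next, consider the following problem in $\mv Y=[\mv y_1,\ldots,\mv y_{K_I}]\in\mathbb C^{\rho\times K_I}$:
\begin{align}
c=\mathop{\mathtt{min}}_{\mv Y}\ &\tr(\mv Z\mv Y\mv Y^H)\nonumber\\
\mathtt{s.t.}\ &|\bar{\mv h}_i\mv y_i|^2/e_i-\|\bar{\mv h}_i\mv Y\|^2\ge\sigma_i^2,\ \forall i.\label{eq:aux}
\end{align}
It is feasible because the targets are attainable, and the minimum is attained because $\mv Z\succ\mv0$. If the column phases are normalized so that $\bar{\mv h}_i\mv y_i>0$, the constraints become second-order cone constraints, and the objective is strictly convex. The minimizer $\mv Y_\circ$ is therefore unique up to column phases.

We claim that $\rk(\mv Y_\circ)=\rho$. At $\mv Y_\circ$, the left side of each constraint has a positive derivative in the direction $\mv Y_\circ$. Hence the Mangasarian--Fromovitz qualification holds, and there are multipliers $\lambda_k\ge0$ such that the columns of $\mv Y_\circ$ satisfy
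\begin{align*}
\Big(\mv Z+\sum_k\lambda_k\bar{\mv h}_k^H\bar{\mv h}_k\Big)\mv y_i=\frac{\lambda_i}{e_i}(\bar{\mv h}_i\mv y_i)\,\bar{\mv h}_i^H,\quad\forall i.
\end{align*}
The matrix on the left is invertible and independent of $i$, and $\mv y_i\ne\mv0$. It thus maps each $\mv y_i$ to a nonzero multiple of $\bar{\mv h}_i^H$, which proves the claim.

Finally, let $\mv R_\circ=\diag(\mv Y_\circ\mv Y_\circ^H,\mv I,\mv0)$, which has rank $N$. It is the covariance of an admissible design, with information beams $\mv Y_\circ$ in the first block and energy beams in the second. Set $E_j=\mv g_j\mv R_\circ\mv g_j^H>0$, so that $\mathtt{(P0)}$ is feasible. For any feasible design, (\ref{eq:budget}) gives
\begin{align*}
\tr(\mv R)-\tr(\mv R_\circ)={}&\sum_j(Q_j-E_j)+\tr(\mv R_{33})\\
&+\big(\tr(\mv Z\mv R_{11})-c\big).
\end{align*}
The first $\rho$ rows of $\mv W$ form a feasible point $\mv Y$ of (\ref{eq:aux}), and $\mv R_{11}\succeq\mv Y\mv Y^H$. All terms on the right are therefore nonnegative, and all vanish for an optimal design. Then $\mv R_{33}=\mv0$, so $\mv R$ is zero outside its leading $N\times N$ block. Moreover, $\mv R_{11}=\mv Y\mv Y^H=\mv Y_\circ\mv Y_\circ^H$, so the leading $N\times N$ block of $\mv R-\mv R_\circ$ lies in $\cD$. Since $Q_j=E_j$ for all $j$, (\ref{eq:inj}) for the vectors $\mv f_j\mv A$ gives $\mv R=\mv R_\circ$. A design with $n$ energy beams has $\rk(\mv R)\le K_I+n$, so $n\ge N-K_I$.

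\subsection{Proof of Proposition \ref{prop:load}}\label{app:load}

As before, we may take $K_E=s^2$. By Lemma \ref{lem:load}, $s<\Gamma<M$. Each of the finitely many conditions (\ref{eq:generic}), as well as full column rank, holds outside a proper algebraic subset of $\mathbb C^{M\times s}$. Choose $\mv U$ satisfying all of them, and orthonormalize its columns, which preserves the ranks.

Choose $\mv f_1,\ldots,\mv f_{s^2}\in\mathbb C^{1\times s}$ such that the matrices $\mv f_j^H\mv f_j$ form a basis of the $s\times s$ Hermitian matrices. Their sum is positive definite. Multiplying each $\mv f_j$ on the right by the inverse square root of that sum, we may assume that $\sum_j\mv f_j^H\mv f_j=\mv I$. For $p>0$, set
\begin{align*}
\mv g_j=\mv f_j\mv U^H,\qquad E_j=p\|\mv f_j\|^2,\qquad\mv\Pi=\mv U\mv U^H.
\end{align*}
Take the Type II information beams of an admissible design, double them, and set all other beams to zero. The resulting $\mv W_\circ$ satisfies (\ref{eq:sinr2}) strictly. Let $c=\tr(\mv W_\circ\mv W_\circ^H)+1$.

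We claim that, for all large $p$, every design satisfying
\begin{align}
(\ref{eq:sinr2}),\qquad Q_j\ge E_j\ \forall j,\qquad\tr(\mv R)\le sp+c\label{eq:cheap}
\end{align}
has at least $s$ energy beams. Since $\sum_jQ_j=\tr(\mv\Pi\mv R)$ and $\sum_jE_j=sp$, such a design obeys
\begin{align}
\sum_j(Q_j-E_j)+\tr\big((\mv I-\mv\Pi)\mv R\big)\le c,\label{eq:slack}
\end{align}
where all terms are nonnegative. Suppose that the claim fails along a sequence $p\to\infty$, and pad each $\mv V$ with zeros to $s-1$ columns. Along a subsequence, $(\mv W,\mv V)/\sqrt p$ converges to some $(\bar{\mv W},\bar{\mv V})$, with covariance $\bar{\mv R}$. Dividing (\ref{eq:slack}) by $p$ shows that the range of $\bar{\mv R}$ lies in that of $\mv U$, and that $\mv f_j\mv U^H\bar{\mv R}\mv U\mv f_j^H=\|\mv f_j\|^2$ for all $j$. By the basis property, $\mv U^H\bar{\mv R}\mv U=\mv I$, and so
\begin{align*}
\bar{\mv W}\bar{\mv W}^H+\bar{\mv V}\bar{\mv V}^H=\mv\Pi.
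\end{align*}
Thus the columns of $\bar{\mv W}$ lie in the range of $\mv U$. They satisfy (\ref{eq:hom}), by passing to the limit in (\ref{eq:sinr2}). Lemma \ref{lem:subspace} gives $\bar{\mv W}=\mv0$. Then $\bar{\mv V}\bar{\mv V}^H=\mv\Pi$ has rank $s$, which is impossible. This proves the claim.

Fix such a $p$. Use the Type II beams of $\mv W_\circ$, the energy beams $\mv V=\sqrt p\,\mv U$, and $\mv w_i=\epsilon\mv h_i^H$ for $i\in\cK_1$. For small $\epsilon>0$, this design satisfies (\ref{eq:cheap}) and gives each Type I receiver a positive SINR. If the Type I targets do not exceed these values, the design is feasible for $\mathtt{(P0)}$. Every optimal solution then satisfies (\ref{eq:cheap}) as well, and so has at least $s$ energy beams.

\subsection{Proof of Corollary \ref{cor:worst}}\label{app:worst}

We have $\rho\le K_I$, and $\Gamma\le\min\{K_2,M\}$ by Lemma \ref{lem:load}. The stated number is thus at least $n_0$, and it suffices by Theorem \ref{thm:main}.

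If the second entry of the maximum is positive, then $M>K_I$. Take $\mv H$ of rank $K_I$, for which all targets are attainable by zero forcing, and apply Proposition \ref{prop:rank} with $N=N_0$.

If the third entry is positive, let $m=\min\{K_2,M\}$. Give $m$ of the Type II receivers orthonormal channels and the beams $t\mv h_i^H$. Give every other ID receiver a nonzero channel and the beam $\mv h_i^H$. Take the resulting SINRs as targets. As $t\to\infty$, the first $m$ loads tend to one, so $\Gamma>m-1$ for large $t$. Proposition \ref{prop:load} then applies with $s=\min\{m-1,\lfloor\sqrt{K_E}\rfloor\}$.

\subsection{Proof of Corollary \ref{cor:threshold}}\label{app:threshold}

Apply the first part of Theorem \ref{thm:main} to Type I receivers and the single matrix $\mv G$. Since $\lfloor\sqrt{\rho^2+1}\rfloor=\rho\le K_I$, the value $v_1(P)$ is attained with no energy beam, as known from \cite{XLZ,WuZhang1}. Without energy beams the two types coincide. Hence $v_1(P)$ is also the best value in $\mathtt{(P2)}$ among designs with no energy beam.

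If $\Gamma\le1$, Proposition \ref{prop:visible} realizes every Type II covariance by a design with $\mv H\mv V=\mv0$, which is admissible for Type I. The reverse inclusion is immediate, and the first part follows.

Let $\Gamma>1$. Adding an energy beam along $\mv u$ to a fixed admissible design of power $c$ shows that $\xi(P-c)\le v_2(P)\le\xi P$ for $P\ge c$. Suppose that $v_1(P)/P\to\xi$ along a sequence $P\to\infty$, and take optimal solutions $\mv W$ of $\mathtt{(P1)}$ with no energy beam. A subsequence of $\mv W/\sqrt P$ converges to some $\bar{\mv W}$ with $\tr(\bar{\mv W}\bar{\mv W}^H)\le1$ and $\tr(\mv G\bar{\mv W}\bar{\mv W}^H)=\xi$. Since $\xi>0$ is simple, $\bar{\mv W}\bar{\mv W}^H=\mv u\mv u^H$. But $\bar{\mv W}$ satisfies (\ref{eq:hom}) for all ID receivers, contrary to Lemma \ref{lem:subspace} with $s=1$ and $\mv U=\mv u$. This proves the second part.

\subsection{Proof of the Claim in Example \ref{ex:mixed}}\label{app:mixed}

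The targets are attainable, since the two channels are orthogonal and each carries the load $0.99<1$. Take an admissible design with covariance entries $R_{kl}$. For $k=1,2$, split $R_{kk}$ into the fractions $x_k$ due to the beams of the two receivers on channel $k$, $z_k$ due to the other two information beams, and $t_k$ due to the energy beams. Put $y_k=z_k+0.4t_k$. Adding the two SINR constraints on channel $k$ gives $x_k+0.6t_k\ge0.99(1+1/R_{kk})$, i.e.,
\begin{align}
(1-y_k)R_{kk}\ge0.99(R_{kk}+1).\label{eq:mixed}
\end{align}
Hence $z_k\le y_k\le0.01$, which implies $\sqrt{y_k}-\sqrt{z_k}\ge2t_k$. Also $x_k\le1-y_k$. By the Cauchy--Schwarz inequality and these bounds,
\begin{align*}
\frac{|R_{12}|}{\sqrt{R_{11}R_{22}}}&\le\sqrt{x_1z_2}+\sqrt{x_2z_1}+\sqrt{t_1t_2}\\
&\le\sqrt{(1-y_1)y_2}+\sqrt{(1-y_2)y_1}.
\end{align*}
Decrease $y_1$ and $y_2$ continuously toward zero until the last expression equals the left side; this preserves (\ref{eq:mixed}). For a suitable $\omega$ with $|\omega|=1$, the vectors
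\begin{align*}
\mv b_1=\begin{bmatrix}\sqrt{(1-y_1)R_{11}}\\ \omega\sqrt{y_2R_{22}}\end{bmatrix},\quad
\mv b_2=\begin{bmatrix}\sqrt{y_1R_{11}}\\ \omega\sqrt{(1-y_2)R_{22}}\end{bmatrix}
\end{align*}
then satisfy $\mv b_1\mv b_1^H+\mv b_2\mv b_2^H=\mv R$. Give the Type II and Type I receivers on channel $k$ the beams $\sqrt{60/99}\,\mv b_k$ and $\sqrt{39/99}\,\mv b_k$, respectively. By (\ref{eq:mixed}), this is an admissible design with covariance $\mv R$ and no energy beam.

\end{document}
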